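\documentclass[10pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{A simpler proof of the lower bound for Kakeya sets over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Saraf and Sudan proved that a Kakeya set in $\F_q^n$ has at least
$c_0(c_1q)^n$ points, for absolute constants $c_0,c_1>0$. We give a simpler
proof, which treats all the lines of the set as one polynomial map whose
leading terms are at most quadratic. It yields the optimal constants
$c_0=2$ and $c_1=1/2$, first obtained by Bukh and Chao.
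\end{abstract}

Throughout, $\F$ is the field with $q$ elements and $n$ is a positive integer.

\begin{definition}[Kakeya Set]
We call $K\subseteq\F^n$ a \emph{Kakeya set} if, for each direction
$\vec b\in\F^n$, it contains some translate of $\{t\vec b : t\in\F\}$.
\end{definition}

Our purpose is to give a short proof of the following bound.

\begin{theorem}
\label{thm}
Every Kakeya set $K\subseteq\F^n$ satisfies $|K|\ge 2\cdot(q/2)^n$.
\end{theorem}

\begin{remark}
This is the main theorem of~\cite{SaSu}, with $c_0=2$ and $c_1=1/2$. The
appendix of that paper gives Kakeya sets of size $2(q/2)^n+O_n(q^{n-1})$, due
to Dvir for odd $q$ and to Kopparty, Saraf and Sudan for even $q$. So the
bound is asymptotically sharp in every dimension.
\end{remark}

The problem goes back to Wolff~\cite{Wolff}. Dvir~\cite{Dvir}, with an
improvement by Alon and Tao, proved $|K|\ge q^n/n!$ by studying a polynomial
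that vanishes on $K$. Saraf and Sudan~\cite{SaSu} made the polynomial vanish
to high order, and obtained $(q/4)^n$ and $\frac12(q/2.6)^n$. Dvir, Kopparty,
Saraf and Sudan~\cite{DKSS} reached $q^n/(2-1/q)^n$ by running the argument on
the Hasse derivatives of the polynomial as well. Bukh and Chao~\cite{BuCh}
gained a further factor of $2-1/q$, which implies Theorem~\ref{thm}. They
impose vanishing conditions that depend on the lines through each point, and
estimate how many of these conditions are independent.

The simplest earlier proof of a bound $c_0(c_1q)^n$ that we know is the proof
of $(q/4)^n$ in~\cite{SaSu}. Like the others, it finds a polynomial $g$
vanishing on $K$ and then argues in two stages. First it restricts $g$ to each
line, counts roots, and deduces that the top homogeneous part of $g$ vanishes
at every direction. Then it applies a second zero estimate, an induction on
the variables, to that homogeneous part.

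We keep the interpolation with multiplicities from~\cite{SaSu}, but need only
the induction. The position of the line in direction $(1,\vec b)$ is a
function of $\vec b$, hence a polynomial $\vec a(\vec b)$. So $K$ contains the
image of the polynomial map
\[
 f(t,\vec b)=(t,\ t\vec b+\vec a(\vec b)).
\]
The degree of $\vec a$ may be large, but $\vec a$ does not involve $t$, so it
has no effect on leading monomials when $t$ is ordered first. Thus $g\circ f$
has a small leading monomial and yet vanishes to high order everywhere, which
is impossible. No restrictions to individual lines, homogeneous parts,
bounds on individual degrees or derivatives are used, and the multiplicity
does not have to be tuned.

The zero estimate we use, Proposition~\ref{prop}, is known. It follows from a
theorem of Geil and Thomsen~\cite[Theorem~8]{GeTh} that
refines~\cite[Lemma~8]{DKSS}. We prove it by the induction of those papers,
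which becomes shorter because we need only one point. That composition
preserves multiplicity is also in~\cite{DKSS}. Interpolating with a weighted
degree and then substituting is familiar from list decoding~\cite{GuSu}, and
Bukh and Chao also give one coordinate a special role. To our knowledge, what
is new is the use of the map $f$ and the resulting weights $(1,2,\ldots,2)$.

\section{Preliminaries}

Write $\vec x=(x_1,\ldots,x_n)$, $\vec y=(x_2,\ldots,x_n)$ and
$\vec x^{\vec e}=x_1^{e_1}\cdots x_n^{e_n}$. Order monomials
lexicographically, comparing the exponents of $x_1$ first, then those of
$x_2$, and so on. The \emph{leading monomial} of a non-zero polynomial is the
largest monomial it contains. The leading monomial of a product is the product
of the leading monomials.

A polynomial $g\in\F[\vec x]$ \emph{vanishes to order $m$} at $\vec p\in\F^n$
if every monomial of $g(\vec p+\vec x)$ has degree at least $m$. This amounts
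to $\binom{m+n-1}{n}$ homogeneous linear equations in the coefficients of $g$,
one for each monomial of degree below $m$.

\begin{proposition}[\cite{DKSS,GeTh}]
\label{prop}
If $G\in\F[\vec x]$ is non-zero and its leading monomial has degree $d$, then
for some $\vec p\in\F^n$ the polynomial $G(\vec p+\vec x)$ contains a monomial
of degree at most $d/q$.
\end{proposition}

\begin{proof}
We induct on the number of variables, the case of no variables being trivial.
Write $G=x_1^kh(\vec y)+(\text{terms of lower degree in }x_1)$ with $h\neq0$.
The leading monomial of $h$ has degree $d-k$, so for some
$\vec b\in\F^{n-1}$ the polynomial $h(\vec b+\vec y)$ contains a monomial
$\mu$ of degree at most $(d-k)/q$. The coefficient of $\mu$ in
$G(x_1,\vec b+\vec y)$ is then a non-zero polynomial $u(x_1)$ of degree $k$.
Its root multiplicities sum to at most $k$, so at some $t\in\F$ it has
multiplicity $j\le k/q$, possibly $j=0$. Then $G(t+x_1,\vec b+\vec y)$
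contains $x_1^j\mu$, which has degree at most $d/q$.
\end{proof}

\section{Proof of Theorem~\ref{thm}}

\begin{lemma}
\label{lem}
For an integer $m\ge1$, let
$E=\{\vec e\in\Z_{\ge0}^n : e_1+2e_2+\cdots+2e_n<mq\}$. Then every Kakeya set
$K\subseteq\F^n$ satisfies $\binom{m+n-1}{n}\cdot|K|\ge|E|$.
\end{lemma}

\begin{proof}
For each $\vec b\in\F^{n-1}$ choose a line in $K$ with direction $(1,\vec b)$,
and let $(0,a_2(\vec b),\ldots,a_n(\vec b))$ be its point with first
coordinate $0$. Identify each function $a_i$ with the polynomial
$\sum_{\vec b}a_i(\vec b)\prod_{j=2}^n\bigl(1-(x_j-b_j)^{q-1}\bigr)$, which
takes the same values. Then
\[
 f=(f_1,\ldots,f_n)
  =\bigl(x_1,\ x_1x_2+a_2(\vec y),\ \ldots,\ x_1x_n+a_n(\vec y)\bigr)
\]
maps $\F^n$ into $K$. No $a_i$ involves $x_1$, so the leading monomial of
$f_1^{e_1}\cdots f_n^{e_n}$ is
\begin{equation}
\label{lead}
 x_1^{e_1}(x_1x_2)^{e_2}\cdots(x_1x_n)^{e_n}.
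\end{equation}
These monomials are distinct for distinct $\vec e$, and have degree less than
$mq$ when $\vec e\in E$.

Suppose the lemma fails. Then, as there are fewer equations than unknowns,
some non-zero $g=\sum_{\vec e\in E}c_{\vec e}\vec x^{\vec e}$ vanishes to
order $m$ at every point of $K$. Let $G=g\circ f$. The largest of the
monomials~\eqref{lead} with $c_{\vec e}\ne0$ cannot cancel, so $G$ is non-zero
and its leading monomial has degree less than $mq$.

On the other hand, for any $\vec p\in\F^n$ we have
$G(\vec p+\vec x)=g(f(\vec p)+\vec z)$, where the entries of
$\vec z=f(\vec p+\vec x)-f(\vec p)$ have no constant term. Since
$f(\vec p)\in K$, every term of $g(f(\vec p)+\vec z)$ has degree at least $m$
in $\vec z$, and hence in $\vec x$. So $G$ vanishes to order $m$ at every
$\vec p$, contradicting Proposition~\ref{prop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
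The map $\vec e\mapsto(e_1,\lfloor e_2/2\rfloor,\ldots,\lfloor e_n/2\rfloor)$
is at most $2^{n-1}$-to-one, and it sends the $\binom{mq+n-1}{n}$ vectors in
$\Z_{\ge0}^n$ with sum less than $mq$ into $E$. Lemma~\ref{lem} therefore gives
\[
 |K|\ \ge\ \frac{\binom{mq+n-1}{n}}{2^{n-1}\binom{m+n-1}{n}}
 \ =\ \frac1{2^{n-1}}\prod_{i=0}^{n-1}\frac{mq+i}{m+i},
\]
and the right side tends to $q^n/2^{n-1}$ as $m\to\infty$.
\end{proof}

The limit serves only to get the best constant. For instance, $m=4n$ already
gives $|K|\ge2(q/2.5)^n$, which exceeds both bounds of~\cite{SaSu} quoted
above.

\begin{remark}
The factor $2^{n-1}$ is the product of the degrees of the leading monomials
$x_1,x_1x_2,\ldots,x_1x_n$ of $f$. It appears for the same reason in Dvir's
construction for odd $q$. Apart from one hyperplane, that set is the image of
$f$ with $a_i=x_i^2/4$, a quadratic map that is $2^{n-1}$-to-one at most
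points when $q$ is large.
\end{remark}

\appendix

\section{The exact bound of Bukh and Chao}

The bound in~\cite{BuCh} has $2-1/q$ where Theorem~\ref{thm} has $2$. Nothing
above depends on this refinement, but the same substitution gives it, because
$f$ can be chosen to produce extra vanishing at $x_1=0$.

\begin{theorem}[\cite{BuCh}]
Every Kakeya set $K\subseteq\F^n$ satisfies $|K|\ge q^n/w^{n-1}$, where
$w=2-1/q$.
\end{theorem}

\begin{proof}
Let $E'=\{\vec e\in\Z_{\ge0}^n : e_1+w(e_2+\cdots+e_n)<mq\}$. The cubes
$\vec e+[0,1)^n$ with $\vec e\in E'$ cover the real simplex defined by the
same inequalities, so $|E'|\ge(mq)^n/(n!\,w^{n-1})$. It therefore suffices to
prove Lemma~\ref{lem} with $E'$ in place of $E$ and let $m\to\infty$.

In the definition of $f$, replace each $a_i$ by $a_i^Q$, where $Q\ge m$ is a
power of $q$. The values of $f$ on $\F^n$ do not change. Since taking $Q$th
powers is additive, for every $\vec b\in\F^{n-1}$ we now have
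\begin{equation}
\label{flat}
 f(x_1,\vec b+\vec y)\equiv f(0,\vec b)+x_1\cdot(1,\vec b+\vec y)
\end{equation}
modulo terms of degree at least $m$ in $\vec y$.

If the lemma fails for $E'$, choose $g$ and $G=g\circ f$ as before. Then $G$
vanishes to order $m$ everywhere, and its leading monomial is~\eqref{lead} for
some $\vec e\in E'$. Put $s=e_2+\cdots+e_n$. The proof of
Proposition~\ref{prop} gives a point $\vec b$ and a monomial $\mu$ in $\vec y$
of degree $r\le s/q<m$ whose coefficient $u(x_1)$ in $G(x_1,\vec b+\vec y)$ is
non-zero of degree $e_1+s$. Every $t\in\F$ is a root of $u$ of multiplicity at
least $m-r$. Moreover $x_1^m$ divides $u$, by~\eqref{flat} and because $g$
vanishes to order $m$ at $f(0,\vec b)$. Hence
\[
 e_1+s\ \ge\ m+(q-1)(m-r)\ \ge\ mq-(1-1/q)s.
\]
This says $e_1+ws\ge mq$, contradicting $\vec e\in E'$.
\end{proof}

\end{document}
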